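\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\CK}{\mathsf{C}}
\newcommand{\Wit}{\mathsf{W}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sx}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\live}{live}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hear}{hear}
\DeclareMathOperator{\Bary}{Bary}
\DeclareMathOperator{\sgn}{sgn}

\title{Higher Common Knowledge\\ Characterizes Set Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
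In simplicial models of epistemic logic, common knowledge is exactly what agents need in order to solve consensus. Since these models were introduced, it has been asked which notion of knowledge plays the same role for $k$-set agreement. We define a $(k+1)$-ary modality, higher common knowledge, with one variant for each prime $p$. We prove that $k$-set agreement is solvable if and only if some protocol attains higher common knowledge of the inputs for every $p$. This holds for all $k$, all numbers of agents, and every class of bounded protocols that allows subroutine calls and solves multidimensional approximate agreement. In topological terms, homology is a complete obstruction to set agreement. As an application, we decide in polynomial time whether $n$ agents can solve $(n-1)$-set agreement under a rooted oblivious message adversary. The resulting logic distinguishes a model from its branched coverings, yet it has polynomial-time model checking, the finite model property, a complete axiomatization, and an \textsc{ExpTime}-complete satisfiability problem.
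\end{abstract}

\section{Introduction}

The link between agreement and common knowledge is a basic result of distributed computing~\cite{HM90,DM90}. It takes a simple form in simplicial models~\cite{GLR21}, where a fact is common knowledge when it holds on a whole connected component. A protocol allows the agents to solve binary consensus exactly when its final states satisfy
\begin{equation}\label{eq:consensus}
\CK\,\inp_0\lor\CK\,\inp_1 ,
\end{equation}
where $\inp_i$ says that some agent has input $i$. In $k$-set agreement~\cite{Chaudhuri}, the agents may decide up to $k$ distinct inputs. Its impossibility proofs~\cite{BG,HS,SZ} rely on Sperner's lemma and on higher connectivity. Goubault and Rajsbaum~\cite{GR17} asked for a generalization of common knowledge that corresponds to higher connectivity, and a logical account of $k$-set agreement was left open in~\cite{GLR21}.

The known answers are partial (Fig.~\ref{fig:table}). Nishida's formula of distributed knowledge, refined by Yagi and Nishimura~\cite{YN}, proves impossibility for one round of communication. Hoshino~\cite{Hoshino} showed that no positive formula of that language does so for several rounds, already with three agents. Nishimura~\cite{Nishimura} treats any number of rounds in a $\mu$-calculus, by adding atoms for the decisions of a hypothetical solution. Common distributed knowledge has recently been applied to another task, majority consensus~\cite{GLR26}. All these logics are invariant under bisimulation. Goubault, Kniazev, Ledent and Rajsbaum~\cite{GKLR} observed that such logics cannot tell a semi-simplicial set from its coverings, and asked for a logic that sees more of the global geometry.

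\begin{figure}[h]
\centering\footnotesize
\begin{tabular}{lcccc}\hline
 & Formula \eqref{eq:consensus} & \cite{YN} & \cite{Nishimura} & This paper\\\hline
Every $k$ & & \checkmark & \checkmark & \checkmark\\
Any number of rounds & \checkmark & & \checkmark & \checkmark\\
Atoms for inputs only & \checkmark & \checkmark & & \checkmark\\
Shown to imply solvability & \checkmark & & & \checkmark\\\hline
\end{tabular}
\caption{Epistemic conditions for $k$-set agreement.}\label{fig:table}
\end{figure}

In this paper we answer both questions. For each prime field $\F$, we introduce a modality $\CK^\F(\varphi_0,\dots,\varphi_k)$. It says that the agents can coordinate on $k$ of the $k+1$ facts $\varphi_i$, when groups are allowed to answer with $\F$-linear combinations of what they know. For $k=1$ it is equivalent to $\CK\varphi_0\lor\CK\varphi_1$. We prove three results.

(i) Our main result, Theorem~\ref{thm:main}, is that $k$-set agreement is solvable in a model of computation \emph{if and only if} some protocol attains $\CK^{\F_p}(\inp_0,\dots,\inp_k)$ for all primes $p$. It covers wait-free shared memory with arbitrary objects, synchronous message passing with crashes, and rooted oblivious message adversaries. Protocols are assumed to be bounded, in the sense that they have finitely many final states.

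(ii) For $n$ agents and $k=n-1$, in iterated models, the condition can be tested on a single round. Solvability is then decidable in polynomial time (Theorem~\ref{thm:patterns}).

(iii) The logic with distributed knowledge and all the modalities $\CK^{\F_p}$ is completely axiomatized, has the finite model property, and is decidable in exponential time (Theorems~\ref{thm:complete} and~\ref{thm:exptime}).

The difficult part of (i) is sufficiency. Solving $k$-set agreement amounts to extending a map into the sphere $S^{k-1}$, whereas our modality says only that a cohomology class extends. For a fixed space these conditions differ. The identity of $S^2$ does not extend over $\mathbb{CP}^2$, although its class does, and extendability of maps into spheres is undecidable in general~\cite{CKMVW}. We show that the difference disappears when a protocol can be run repeatedly. Agents who can solve $(d+1)$-set agreement can move to the $d$-skeleton of any complex. There cohomology is the only obstruction, by a theorem of Hopf, and this lets them solve $d$-set agreement. We descend in this way from $d=n-1$ to $d=k$. At each step, a nilpotence argument combines the primes into the integral statement that Hopf's theorem needs.

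The necessity of the condition is the method of algebraic spans of Herlihy and Rajsbaum~\cite{spans}, in epistemic form. Our theorem thus shows that this method is complete for set agreement. Homological obstructions for general tasks appear in~\cite{Havlicek,FHR}. The general characterizations of solvability~\cite{HS,ACN} are stated in terms of simplicial or continuous maps. Exact algebraic criteria are known for reductions between loop agreement tasks~\cite{loop} and between certain rendezvous tasks~\cite{LXP}. Result (ii) gives a converse, with cycles modulo $p$ in place of manifolds, to the theorem of Gafni, Rajsbaum and Herlihy~\cite{GRH} that iterated manifold tasks cannot solve set agreement. For consensus, oblivious adversaries were characterized in~\cite{CGP}.

\paragraph*{Plan of the paper}
Section~\ref{sec:prelim} fixes our notions of model, protocol and task. Section~\ref{sec:hck} introduces higher common knowledge, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:patterns} treats iterated models, and shows that neither a prime nor the hypothesis on approximate agreement can be omitted. Section~\ref{sec:axioms} contains the axiomatization.

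\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized epistemic models}

We fix a linearly ordered set $A$ of $n$ agents. A \emph{group} is a nonempty subset of $A$. We use the models of~\cite{GKLR}, without empty worlds and without the empty group.

\begin{definition}
A \emph{model} $M$ is a set of worlds with a valuation of the atoms and a symmetric, transitive relation $\sim_U$ for each group $U$, such that:
\begin{itemize}
\item ${\sim_U}\subseteq{\sim_V}$ whenever $V\subseteq U$;
\item $w\sim_Uw$ and $w\sim_Vw$ imply $w\sim_{U\cup V}w$;
\item the set $\live(w)=\{a\mid w\sim_aw\}$ is never empty.
\end{itemize}
\end{definition}

For $U\subseteq\live(w)$, the $\sim_U$-class $w_U$ of $w$ is a \emph{$U$-simplex}. It has dimension $|U|-1$, and its faces are the classes $w_V$ with $V\subseteq U$. These simplices form the semi-simplicial set of $M$. It is a simplicial complex when $M$ is \emph{standard}, that is, when ${\sim_U}=\bigcap_{a\in U}{\sim_a}$ for all $U$.

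The formula $D_U\varphi$ holds at $w$ when $\varphi$ holds at all $w'\sim_Uw$, and $K_a$ stands for $D_{\{a\}}$. A simplex \emph{knows} $\varphi$ when $\varphi$ holds in all its worlds. Thus a simplex knows whatever its faces know. The \emph{components} of $M$ are the classes of the equivalence relation generated by the $\sim_a$. The formula $\CK\varphi$ holds at $w$ when $\varphi$ holds throughout the component of $w$.

\subsection{Complexes and chains}

A \emph{complex} is a finite simplicial complex. We write $\sx S$ for the complex of all nonempty subsets of a finite set $S$. We put $[k]=\{0,\dots,k\}$ and $\Delta^k=\sx{[k]}$, with boundary $\partial\Delta^k$. The $d$-skeleton of $J$ is $J^{(d)}$. The barycentric subdivision $\Bary J$ has the simplices of $J$ as vertices, and the nested families of them as simplices. The join $J*J'$ consists of the nonempty disjoint unions $\sigma\cup\sigma'$ with $\sigma\in J\cup\{\emptyset\}$ and $\sigma'\in J'\cup\{\emptyset\}$. The product $J\times J'$ consists of the sets of pairs whose two projections are simplices.

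The letter $\F$ denotes a prime field, $\Q$ or $\F_p$. We write $C_*(X)$ for the chains of a complex or semi-simplicial set $X$, and $\partial$, $\delta$ for boundary and coboundary. The simplices of a model are oriented by the order on agents. A \emph{chain map} commutes with $\partial$ and preserves the augmentation, which is the sum of the coefficients of a $0$-chain. A simplicial map $f$ induces a chain map $f_\#$. The cochain dual to an oriented simplex $s$ is $s^*$.

We use the simplicial approximation theorem and the following \emph{extension theorem of Hopf}~\cite[Ch.~8, Sec.~1]{Spanier}. Let $X$ be a complex of dimension at most $d$, where $d\ge2$, and let $B$ be a subcomplex. Let $\iota$ generate $H^{d-1}(S^{d-1};\Z)$. A continuous map $f:|B|\to S^{d-1}$ extends over $|X|$ if and only if $\delta f^*\iota=0$ in $H^d(X,B;\Z)$.

\subsection{Protocols, tasks and models of computation}

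A \emph{protocol} on a finite set $S$ of inputs is a finite standard model, in which each world $w$ has a nonempty set $\val(w)\subseteq S$. Worlds are executions, vertices are final views, and $\val(w)$ is the set of inputs of the participants. The atom $\inp_i$ holds at $w$ when $i\in\val(w)$. A protocol \emph{attains} a formula when the formula holds in all its worlds.

We only need colorless tasks~\cite{HKR}. A \emph{task} $\Phi:I\to O$ assigns to each simplex $\sigma$ of a complex $I$ a subcomplex $\Phi(\sigma)$ of a complex $O$, monotonically. A protocol on the vertex set of $I$ \emph{solves} $\Phi$ if there is a partial function from views to vertices of $O$, the decisions, with the following property. Whenever $\val(w)\in I$, all agents alive in $w$ decide, and their decisions form a simplex of $\Phi(\val(w))$. The task of \emph{$k$-set agreement on $S$} is $\sigma\mapsto\sx\sigma^{(k-1)}$, for $\sigma\in\sx S$.

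\begin{definition}\label{def:moc}
A \emph{model of computation} is a class of protocols whose solvable tasks satisfy the following conditions.
\begin{itemize}
\item[(M1)] For every $I$, \emph{barycentric agreement} $\sigma\mapsto\Bary\sx\sigma$ is solvable.
\item[(M2)] If $\Phi:I\to J$ and $\Psi:J\to O$ are solvable, so is $\sigma\mapsto\bigcup_{\tau\in\Phi(\sigma)}\Psi(\tau)$.
\item[(M3)] If $\Psi:J\to O$ is solvable and $f:I\to J$ is simplicial, then $\sigma\mapsto\sx\sigma\times\Psi(f(\sigma))$ is solvable.
\end{itemize}
\end{definition}

Condition (M2) says that two protocols can be run in sequence. Condition (M3) says that an agent can call a protocol on a function of its input, and remember the input. Condition (M1) is a form of approximate agreement. It holds if the agents can compute arbitrarily close points of the geometric simplex spanned by their inputs. Indeed, let each agent output a vertex of the subdivision whose coordinate at its point is largest. If the points are close enough, all chosen coordinates are positive at every one of them, so the outputs form a simplex.

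In shared memory, one snapshot gives (M1). Hence the bounded wait-free protocols that use registers and any given types of objects form a model of computation. So do the synchronous protocols that tolerate a given number of crashes. Section~\ref{sec:patterns} gives further examples.

\section{Higher common knowledge}\label{sec:hck}

\subsection{Agreements and spans}

Let $X$ be a complex, or the semi-simplicial set of a model. We say that $X$ lies \emph{over} a complex $J$ when each simplex $s$ of $X$ is given a \emph{support} $\supp s\in J$ that contains the supports of its faces. For $\sigma\in J$ and a subcomplex $L\subseteq J$, we put
\[
X_\sigma=\{s\mid\supp s\subseteq\sigma\},\qquad X_L=\{s\mid\supp s\in L\}.
\]
We always equip $X$ with a \emph{selection} $\lambda$, which picks $\lambda(v)\in\supp v$ for each vertex $v$. It is a simplicial map to $J$ that sends each simplex into its support.

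Let $X$ lie over $\Delta^k$, with $k\ge1$. A simplex is \emph{full} if its support is $[k]$, and $\dot X=X_{\partial\Delta^k}$ consists of the other simplices. The \emph{Sperner cocycle} is $\omega=\lambda^*([k]^*)$. Its value on a simplex with vertices $v_0,\dots,v_k$ is $\sgn(\lambda v_0,\dots,\lambda v_k)$, where $\sgn$ is the sign of a permutation and is $0$ on other sequences. It vanishes on $\dot X$.

\begin{definition}
An \emph{$\F$-agreement} on $X$ is a chain map $g:C_*(X;\F)\to C_*(\partial\Delta^k;\F)$ such that $g(s)\in C_*(\sx{\supp s})$ for all $s$. An \emph{$\F$-span} in $X$ is a chain map $h:C_*(\Delta^k;\F)\to C_*(X;\F)$ such that $h(\sigma)\in C_*(X_\sigma)$ for all $\sigma$.
\end{definition}

Spans are adapted from~\cite{spans}. The next lemma is Sperner's lemma in algebraic form, together with its linear dual.

\begin{lemma}\label{lem:dual}
For $X$ over $\Delta^k$, with coefficients in $\F$, the following are equivalent:
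\begin{enumerate}
\item there is an agreement on $X$;
\item there is no span in $X$;
\item $\omega(z)=0$ for every $k$-chain $z$ with $\partial z\in C_*(\dot X)$;
\item $\omega=\delta\beta$ for a $(k-1)$-cochain $\beta$ that vanishes on $\dot X$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We use one observation twice. If a linear map on $C_*(\Delta^k)$ commutes with $\partial$ and multiplies each face by a scalar, then all these scalars are equal.

$(1\Rightarrow2)$ If $g$ is an agreement and $h$ a span, then $gh$ is such a map. The scalar is $1$ on vertices and $0$ on $[k]$, a contradiction.

$(2\Rightarrow3)$ Suppose $\partial z\in C_*(\dot X)$ and $\omega(z)=1$. We build a span by downward induction, starting from $h_k([k])=z$. Let $j\ge1$, and let $h_j$ be given, with $h_j(\sigma)\in C_j(X_\sigma)$ and $\partial h_j\partial=0$. For a $(j-1)$-simplex $s$ of $X$, let $c_s(\sigma)$ be the coefficient of $s$ in $\partial h_j(\sigma)$. Then $c_s$ is a $j$-cocycle of $\Delta^k$, supported on the faces that contain $\supp s$.

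If $s$ is full, then $c_s=0$. For $j=k$ this is the hypothesis on $z$, and for $j<k$ no $j$-face contains $[k]$. If $s$ is not full, the cochains supported on the faces containing $\supp s$ form an exact complex. Indeed, up to a shift and signs, it is the augmented cochain complex of the simplex on $[k]\setminus\supp s$. So in both cases $c_s=\delta b_s$, with $b_s$ supported on these faces. We take $b_s=0$ when $c_s=0$. Put $h_{j-1}(\tau)=\sum_sb_s(\tau)\,s$. This chain lies in $X_\tau$, and $h_{j-1}\partial=\partial h_j$, so the induction continues.

Now $\lambda_\#h$ multiplies each face by a scalar, which is $\omega(z)=1$ on $[k]$. So it fixes the vertices, and $h$ preserves the augmentation.

$(3\Rightarrow4)$ The form $\omega$ vanishes on the kernel of the map $\partial:C_k(X)\to C_{k-1}(X)/C_{k-1}(\dot X)$, so it factors through that map.

$(4\Rightarrow1)$ Let $g=\lambda_\#$ in degrees below $k-1$, and $g=0$ in degrees above $k-1$. In degree $k-1$, let $g(s)=\lambda_\#s-\beta(s)\,\partial[k]$. The correction is a boundary, and it occurs only on full simplices. For a $k$-simplex $s$ we get $g(\partial s)=(\omega(s)-\delta\beta(s))\,\partial[k]=0$. Hence $g$ is an agreement.
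\end{IEEEproof}

\subsection{Semantics}

\begin{definition}
Let $k\ge1$, and let $X$ be the semi-simplicial set of the component of $w$ in $M$. Put
\[
\supp s=\{i\in[k]\mid s\text{ knows }\varphi_i\}.
\]
Then $M,w\models\CK^\F(\varphi_0,\dots,\varphi_k)$ if and only if all supports are nonempty and there is an $\F$-agreement on $X$. We write $\CK^p$ for $\CK^{\F_p}$.
\end{definition}

In an agreement, each agent answers with a formal average of facts that it knows. Each pair of agents answers with a flow that turns one average into the other, and that passes only through facts known to the pair. Larger groups reconcile the answers of their subgroups in the same way. The constraint is that no group ever uses the simplex made of all $k+1$ facts. A span is the counterpart of a path of indistinguishable worlds that refutes common knowledge.

A formula is \emph{positive} if it is built from literals with $\land$, $\lor$, $D_U$, $\CK$ and the $\CK^\F$. A \emph{morphism} of models maps worlds to worlds with the same atoms and preserves every $\sim_U$. Part 2 below extends the knowledge gain theorem of~\cite{GLR21}.

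\begin{proposition}\label{prop:basic}\leavevmode
\begin{enumerate}
\item $\CK^\F(\varphi_0,\varphi_1)$ is equivalent to $\CK\varphi_0\lor\CK\varphi_1$.
\item If $f:M\to N$ is a morphism and $\varphi$ is positive, then $N,f(w)\models\varphi$ implies $M,w\models\varphi$.
\item For fixed $A$, model checking on finite models takes polynomial time.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
(1) An agreement sends edges to $0$, so it sends all vertices of the component to one nonzero $0$-chain. If $i$ occurs in this chain, all vertices know $\varphi_i$, so $\CK\varphi_i$ holds. Conversely, if $\CK\varphi_i$ holds, the constant map to $i$ gives an agreement.

(2) We use induction on $\varphi$, and only the case of $\CK^\F$ is new. The map $f$ sends the simplices of the component of $w$ to those of the component of $f(w)$, compatibly with faces. By induction $\supp f(s)\subseteq\supp s$. So if $g$ is an agreement, then so is $gf_\#$.

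(3) Condition 4 of Lemma~\ref{lem:dual} is a linear system.
\end{IEEEproof}

\begin{example}
Take a cycle with edges $e_0,\dots,e_{6m-1}$, whose vertices are colored alternately by $a$ and $b$. Form the cone with an apex colored $c$. The worlds of the model $M_m$ are the triangles and the edges $e_j$. The atoms $q_0,q_1,q_2$ hold in every triangle. In $e_j$, the atom $q_i$ fails exactly when $i\equiv\lfloor j/2\rfloor\pmod 3$.

The branched covering $M_m\to M_1$ is a bisimulation, so no bisimulation-invariant logic separates these models. For the facts $q_0,q_1,q_2$, the subcomplex $\dot X$ is the rim, which $\lambda$ winds $m$ times around $\partial\Delta^2$. The chains in condition 3 are the multiples of the oriented disc, on which $\omega$ has value $\pm m$. Hence $M_m$ satisfies $\CK^p(q_0,q_1,q_2)$ exactly when $p$ divides $m$.
\end{example}

\subsection{A logical obstruction for any number of rounds}

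We abbreviate $\CK^\F(\inp_0,\dots,\inp_k)$ as $\Theta_k^\F$, or as $\Theta^p_k$ when $\F=\F_p$. The complex of a protocol on $[k]$ is given the supports $\supp s=\{i\mid s\text{ knows }\inp_i\}$. Agreements can be chosen separately on each component. So the protocol attains $\Theta^\F_k$ exactly when its supports are nonempty and its whole complex has an $\F$-agreement.

\begin{lemma}\label{lem:easy}
A protocol that solves $k$-set agreement on $[k]$ attains $\Theta^\F_k$ for every $\F$. A protocol that attains $\Theta^p_k$ for infinitely many primes $p$ attains $\Theta^\Q_k$.
\end{lemma}

\begin{IEEEproof}
The decisions form a simplicial map to $\partial\Delta^k$, and a view that decides $i$ knows $\inp_i$. The induced chain map is an agreement. For the second claim, if condition 3 of Lemma~\ref{lem:dual} fails over $\Q$, it fails for an integral chain $z$. It then fails modulo every prime that does not divide $\omega(z)$.
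\end{IEEEproof}

\begin{example}\label{ex:iis}
Let $k<n$, and let $X$ be the complex obtained from inputs in $[k]$ by any number of rounds of immediate snapshot. The worlds with $\val(w)\subseteq\sigma$ generate a subcomplex $X[\sigma]\subseteq X_\sigma$. It subdivides a join of $n$ nonempty discrete sets, so it is $(n-2)$-connected~\cite{HKR}. As in~\cite{spans}, we get a span by choosing a vertex in each $X[\{i\}]$, and then filling each cycle $h(\partial\sigma)$ in $X[\sigma]$. So the positive formula $\Theta^\F_k$ is never attained, for any $\F$.
\end{example}

\section{From higher common knowledge to set agreement}\label{sec:main}

In this section we fix a model of computation. We write $\mathrm{SA}(k)$ for the statement that $k$-set agreement is solvable on every finite set. As in the topological theory of tasks~\cite{HKR}, we think of the agents as moving from one complex to another, while always occupying the vertices of a simplex.

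\subsection{Reachable complexes}

\begin{definition}
A complex $X$ over $J$ is \emph{reachable} if the task $\sigma\mapsto X_\sigma$ is solvable.
\end{definition}

An agent can always apply a function to its decision. We use this without comment, together with the following facts.
\begin{itemize}
\item \emph{Composition.} Let $Y$ be reachable over $X$, and $X$ reachable over $J$. Composing supports and selections puts $Y$ over $J$, with $Y_\sigma=\bigcup_{s\in X_\sigma}Y_s$. By (M2), $Y$ is reachable over $J$.
\item \emph{Restriction.} If $X$ is reachable over $J$ and $L\subseteq J$, then $X_L$ is reachable over $L$. This is (M3) for the inclusion. Likewise, the vertices of $J$ can be renamed.
\item \emph{Subdivision.} By (M1), $\Bary J$ is reachable over $J$, the support of a nested family being its largest member. Applying a selection shows that $J$ is reachable over itself.
\item \emph{Skeleta.} If $\mathrm{SA}(d+1)$ holds, then $J^{(d)}$ is reachable over $J$, by restriction.
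\end{itemize}
Note that $\mathrm{SA}(n)$ holds, since $\sx S$ is reachable over itself and at most $n$ agents decide.

Our axioms do not let an agent skip a subroutine call. The next lemma shows that we may act as if they did.

\begin{lemma}\label{lem:join}
Let $S$ and $T$ be disjoint. If $X$ is reachable over $\sx S$ and $Y$ is reachable over $\sx T$, then $X*Y$ is reachable over $\sx{S\cup T}$, with $\supp(x\cup y)=\supp x\cup\supp y$.
\end{lemma}

\begin{IEEEproof}
Suppose first that $Y=\sx T$. Order $S\cup T$, and define $f:\Bary\sx{S\cup T}\to\sx S$ by $f(\rho)=\min(\rho\cap S)$ if $\rho$ meets $S$, and $f(\rho)=\min S$ otherwise. Let $\sigma$ be the set of inputs. By (M1)--(M3), each agent can obtain a pair $(\rho,v)$ such that the sets $\rho$ belong to a nested family $c$ of faces of $\sigma$, and the vertices $v$ form a simplex of $X_{f(c)}$. The agent decides $\min(\rho\cap T)$ if $\rho$ meets $T$, and $v$ otherwise.

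The decisions of the first kind lie in $\sigma\cap T$. If some decision is of the second kind, then a member of $c$ is contained in $S$. As $c$ is nested, all its members meet $S$, and so $f(c)\subseteq\sigma\cap S$. In both cases the decisions form a simplex of $(X*\sx T)_\sigma$.

In general, let $S'$ be the vertex set of $X$, taken disjoint from $T$. By the first case, $\sx{S'}*Y$ is reachable over $\sx{S'\cup T}$. Its restriction to $X*\sx T$ is $X*Y$, and we conclude by composition.
\end{IEEEproof}

\begin{lemma}\label{lem:multi}
If $d$-set agreement is solvable on $[d]$, then $\mathrm{SA}(d)$ holds.
\end{lemma}

\begin{IEEEproof}
Let $J$ have vertex set $S$, and let $\rho$ be a $d$-simplex of $J$. By hypothesis, the boundary $\partial\sx\rho$ is reachable over $\sx\rho$. Join it with $\sx{S\setminus\rho}$ and restrict to $J$. This shows that the subcomplex of simplices not containing $\rho$ is reachable over $J$. Starting from $\sx S$, we remove all $d$-simplices in turn and reach $\sx S^{(d-1)}$.
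\end{IEEEproof}

\subsection{The integral Sperner class}

Let $X$ be a complex over $\Delta^d$ of dimension at most $d$. We write
\[
H(X)=H^d(X,\dot X;\Z),\qquad o(X)=[\omega]\in H(X).
\]
The group $H(X)$ is the cokernel of $\delta$ on relative cochains. So it is generated by the duals of the full $d$-simplices, and $H^d(X,\dot X;\F)=H(X)\otimes\F$. Lemma~\ref{lem:dual} therefore gives:
\begin{equation}\label{eq:div}
\begin{aligned}
X\text{ has an $\F_p$-agreement}&\iff o(X)\in pH(X),\\
X\text{ has a $\Q$-agreement}&\iff o(X)\text{ is torsion}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:hopf}
Let $d\ge2$. If some $X$ of dimension at most $d$ is reachable over $\Delta^d$ and has $o(X)=0$, then $\mathrm{SA}(d)$ holds.
\end{lemma}

\begin{IEEEproof}
The selection restricts to a map $f:|\dot X|\to|\partial\Delta^d|$. By naturality, $\delta f^*\iota=\pm o(X)=0$. By Hopf's theorem, $f$ extends over $|X|$. Let $\mu:\Bary^rX\to\partial\Delta^d$ be a simplicial approximation of the extension. For a proper face $\sigma$, the map $f$ sends $|X_\sigma|$ into $|\sigma|$, and hence so does $\mu$. The agents reach $\Bary^rX$ and apply $\mu$. This solves $d$-set agreement on $[d]$, and Lemma~\ref{lem:multi} applies.
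\end{IEEEproof}

To pass from \eqref{eq:div} to $o(X)=0$, we graft a copy of one complex into each full $d$-simplex of another.

\begin{lemma}[Grafting]\label{lem:graft}
Assume $\mathrm{SA}(d+1)$. Let $X$ and $Z$ be reachable over $\Delta^d$, of dimension at most $d$. Then there are a complex $Y$ with the same two properties and homomorphisms
\[
\alpha:H(X)\to H(Y),\qquad e_1,\dots,e_r:H(Z)\to H(Y)
\]
such that $\alpha(o(X))=o(Y)$, and the image of $\alpha$ is generated by the classes $e_i(o(Z))$.
\end{lemma}

\begin{IEEEproof}
Call a set of simplices \emph{open} if it is closed under passing to larger simplices. The cochains supported on an open set are closed under $\delta$. So extension by zero from an open set of full simplices induces a map to relative cohomology.

Let $\tau_1,\dots,\tau_r$ be the full $d$-simplices of $X$. Let $X'=\Bary^2X$, with a selection $\lambda':X'\to X$. Choose a $d$-simplex $\rho_i$ of $X'$ that contains the barycenter of $\tau_i$. All its vertices are interior to $\tau_i$. So the $\rho_i$ are pairwise disjoint, and they are full over $\Delta^d$.

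Since $\tau_i$ is maximal, the simplices of $X'$ with support $\tau_i$ in $X$ form an open set of full simplices. Its $d$-th cohomology is that of a $d$-ball relative to its boundary, namely $\Z$. The cochain $\rho_i^*$ represents a generator. So does $\lambda'^*\tau_i^*$, because $\lambda'$ is a simplicial approximation of the identity. Extending by zero, we obtain
\begin{equation}\label{eq:one}
\lambda'^*[\tau_i^*]=\pm[\rho_i^*]\quad\text{in }H(X').
\end{equation}

Identify each $\rho_i$ with $[d]$, and let $Z_i$ be a copy of $Z$ over $\sx{\rho_i}$. Let $T$ be the set of vertices of $X'$ that lie in no $\rho_i$. Put
\[
Y=\bigl((Z_1*\dots*Z_r*\sx T)_{X'}\bigr)^{(d)}.
\]
By Lemma~\ref{lem:join}, restriction and $\mathrm{SA}(d+1)$, the complex $Y$ is reachable over $X'$, and hence over $\Delta^d$. Let $\lambda'':Y\to X'$ be the selection of $Z$ on each $Z_i$, and the identity on $T$.

As the $\rho_i$ are disjoint, the simplices of $Y$ with support $\rho_i$ in $X'$ are exactly the full simplices of $Z_i$. They are full over $\Delta^d$, and they form an open set because $\rho_i$ is maximal. Extension by zero thus defines $e_i:H(Z)\to H(Y)$. Any simplex that $\lambda''$ maps onto $\rho_i$ belongs to this set. Therefore
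\begin{equation}\label{eq:two}
\lambda''^*[\rho_i^*]=\pm e_i(o(Z)).
\end{equation}

The map $\lambda'\lambda''$ sends $\dot Y$ into $\dot X$. Let $\alpha$ be the induced homomorphism. The selection of $Y$ over $\Delta^d$ is $\lambda'\lambda''$ followed by the selection of $X$, so $\alpha(o(X))=o(Y)$. The classes $[\tau_i^*]$ generate $H(X)$, so \eqref{eq:one} and \eqref{eq:two} give the claim on the image.
\end{IEEEproof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
For every model of computation and every $k\ge1$, the following are equivalent:
\begin{itemize}
\item[(a)] $k$-set agreement is solvable on every finite set;
\item[(b)] some protocol on $[k]$ attains $\CK^p(\inp_0,\dots,\inp_k)$ for all primes $p$;
\item[(c)] for every prime field $\F$, some protocol on $[k]$ attains $\CK^\F(\inp_0,\dots,\inp_k)$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:easy} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). If $k=1$, then by Proposition~\ref{prop:basic} the agents can decide the least $i$ such that $\CK\,\inp_i$ holds, and Lemma~\ref{lem:multi} gives (a). If $k\ge n$, then (a) follows from $\mathrm{SA}(n)$. Otherwise it suffices to prove that $\mathrm{SA}(d+1)$ implies $\mathrm{SA}(d)$ whenever $d\ge k\ge2$. So assume $\mathrm{SA}(d+1)$.

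Let $X_\F$ be the complex of a protocol that attains $\Theta_k^\F$, and let $g$ be an agreement on it. The simplex of a world $w$ has its support inside $\val(w)$. So $X_\F$ is reachable over $\Delta^k$: each agent decides its own view. By Lemma~\ref{lem:join} and $\mathrm{SA}(d+1)$, the complex
\[
Z_\F=\bigl(X_\F*\sx{\{k+1,\dots,d\}}\bigr)^{(d)}
\]
is reachable over $\Delta^d$. The augmented chain complex of a join is, up to a shift, the tensor product of those of its factors. So $g\otimes\mathrm{id}$ is a chain map, with values in $\partial\Delta^k*\sx{\{k+1,\dots,d\}}\subseteq\partial\Delta^d$. It is an $\F$-agreement on $Z_\F$. By \eqref{eq:div}, there is $N\ge1$ such that
\[
N\,o(Z_\Q)=0,\qquad o(Z_{\F_p})\in pH(Z_{\F_p})\ \text{ for all }p.
\]

Suppose that $X$ is reachable over $\Delta^d$, has dimension at most $d$, and satisfies $o(X)\in mH(X)$. Apply Lemma~\ref{lem:graft} to $X$ and $Z_{\F_p}$. The image of $\alpha$ lies in $pH(Y)$, so $o(Y)\in mpH(Y)$. Start from $X=\Delta^d$ and $m=1$, and do this for each prime factor of $N$, counted with multiplicity. We obtain such an $X$ with $o(X)=Nx$ for some $x\in H(X)$.

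Finally, apply Lemma~\ref{lem:graft} to this $X$ and $Z_\Q$. The image of $\alpha$ is now annihilated by $N$, so
\[
o(Y)=\alpha(Nx)=N\alpha(x)=0 .
\]
Lemma~\ref{lem:hopf} gives $\mathrm{SA}(d)$.
\end{IEEEproof}

By Lemma~\ref{lem:dual}, the theorem can also be read as a completeness result for impossibility proofs.

\begin{corollary}
Consider a model of computation in which agents remember their inputs. Then $k$-set agreement is unsolvable if and only if there is one prime field $\F$ such that the complex of every protocol on $[k]$ contains an $\F$-span.
\end{corollary}

\section{Iterated models}\label{sec:patterns}

In this section $k=n-1\ge1$, and we identify $A$ with $[k]$.

\subsection{Patterns}

A \emph{pattern} is a pure $k$-dimensional complex $R$ whose vertices are properly colored by $A$. Each vertex $v$ has a set $\hear(v)\subseteq A$ that contains its color. Facets are the possible events of a round, and vertices are what the agents observe. For instance, a set of reflexive directed graphs on $A$ is called an \emph{oblivious message adversary}. It gives a pattern with one facet for each graph, and with vertices $(a,U)$, where $U=\hear(a,U)$ is the in-neighborhood of $a$. Immediate snapshot is such a pattern, denoted $\mathrm{IS}$.

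Let $X$ be a protocol in which all agents are always alive. The protocol $R(X)$ has a world $(w,r)$ for each world $w$ of $X$ and each facet $r$ of $R$, with $\val(w,r)=\val(w)$. Its vertices are the views $(v,w_{\hear(v)})$ for $v\in r$. The \emph{iterated model} of a finite set $\mathcal R$ of patterns consists of the protocols $R_m(\cdots R_1(S^A))$ with $R_i\in\mathcal R$. Here $S^A$ is the protocol of all input vectors, in which each agent sees only its own input.

An iterated model satisfies (M2) and (M3), because agents pass on and remember their whole views. It satisfies (M1) if $\mathrm{IS}\in\mathcal R$. It also does so if $\mathcal R$ contains a \emph{rooted} adversary, meaning that in each graph some agent has a path to all others. Indeed, under a rooted adversary, repeated averaging brings the agents within any prescribed distance in a bounded number of rounds~\cite{CFN}.

We put $R$ over $\Delta^k$ by $\supp x=\bigcup_{v\in x}\hear(v)$, with the coloring as selection.

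\begin{definition}
A pattern is \emph{$\F$-balanced} if its facets can be given weights in $\F$, of total $1$, so that the facets containing any given full $(k-1)$-simplex have total weight $0$.
\end{definition}

For an adversary, the condition reads as follows. Fix an agent $a$ and the in-neighborhoods of all other agents, at least one of whom hears $a$. Then the graphs that fit these data have total weight $0$. For two agents, the adversary $\{\leftarrow,\leftrightarrow,\rightarrow\}$ is balanced by the weights $1,-1,1$.

\subsection{A one-round criterion}

\begin{lemma}\label{lem:pattern}
If all patterns in $\mathcal R$ are $\F$-balanced, then no protocol on $[k]$ of the iterated model attains $\Theta_k^\F$. If $R$ is not $\F$-balanced, then $R([k]^A)$ attains $\Theta_k^\F$.
\end{lemma}

\begin{IEEEproof}
The cocycle $\omega$ has value $1$ on every facet of $R$, and a given $(k-1)$-simplex has the same sign in the boundaries of all facets containing it. By Lemma~\ref{lem:dual}, a balanced pattern therefore has a span $h$, and an unbalanced one has an agreement $g$.

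A $U$-simplex $s$ of $X$ defines a simplicial map $j_s:R_U\to R(X)$ by $v\mapsto(v,s_{\hear(v)})$. The map of a face of $s$ is the restriction of $j_s$. So, if $R$ is balanced, $s\mapsto(j_s)_\#h(U)$ is a chain map from $X$ to $R(X)$. For every world $w$ of $s$, each simplex in the image of $j_s$ lies in some world $(w,r)$. Thus it knows no atom $\inp_i$ that $s$ does not know. Composing with this chain map turns a span in $X$ into a span in $R(X)$. The input complex $[k]^A$ has a span, given by the faces of the world in which agent $i$ has input $i$. The first claim follows by induction.

Now let $R$ be unbalanced and $X=[k]^A$. A $U$-simplex $s$ of $X$ is a function $U\to[k]$. For $x\in R_U$, put $g'(j_s(x))=s_\#g(x)$. Since $g(x)$ is a chain on $\supp x$, the right side depends only on $x$ and on the restriction of $s$ to $\supp x$. These are determined by $j_s(x)$. So $g'$ is a well-defined chain map, and it uses only inputs that the simplex has heard. It vanishes in degree $k$, so it is an agreement.
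\end{IEEEproof}

\begin{theorem}\label{thm:patterns}
Let $\mathcal R$ be a finite set of patterns whose iterated model satisfies (M1). Then $(n-1)$-set agreement is unsolvable if and only if there is a prime $p$ such that all patterns in $\mathcal R$ are $\F_p$-balanced. This can be decided in time polynomial in $n$ and the number of facets.
\end{theorem}

\begin{IEEEproof}
If there is such a prime, the task is unsolvable by Lemmas~\ref{lem:pattern} and~\ref{lem:easy}. Otherwise, for each $p$, some $R([k]^A)$ attains $\Theta^p_k$. One pattern serves for infinitely many primes, and then also for $\Q$, by Lemma~\ref{lem:easy}. By Theorem~\ref{thm:main}, the task is solvable.

The balance conditions of all the patterns form one linear system over $\Z$. Its Smith normal form, with the unimodular transformations, can be computed in polynomial time~\cite{KB}. It consists of equations $d_iy_i=c_i$ with $d_i\neq0$ for $i\le r$, and $0=c_i$ for $i>r$. Let $c$ be the greatest common divisor of the $c_i$ with $i>r$, taken to be $0$ if there are none. The system is solvable modulo $p$ exactly when $p\mid c$, and $p\mid d_i$ implies $p\mid c_i$ for all $i\le r$.

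If $c=0$, all large primes qualify. Otherwise, remove from each $d_i$ the prime factors that divide $c_i$. Then remove from $c$ the prime factors of the resulting numbers. Both steps need only repeated gcd computations. A suitable prime exists if and only if what remains of $c$ exceeds $1$.
\end{IEEEproof}

\subsection{Sharpness of the characterization}

\begin{example}[Every prime is needed]
Let $k\ge2$. Take a disc whose boundary is wrapped $p$ times around a circle, and suspend it $k-2$ times. Let $B$ be the barycentric subdivision of a triangulation of this space, colored by dimension. It is pure, each $(k-1)$-simplex lies in at least two facets, and $H_k(B;\F)\ne0$ exactly when $\F=\F_p$. Choose a facet $t$ that occurs in a $k$-cycle modulo $p$. Let $R_p$ be $B$ without $t$, keeping the proper faces of $t$. The vertices of $t$ hear only themselves, and the other vertices hear everyone.

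The $(k-1)$-simplices of $R_p$ that are not full are the faces of $t$. The total weight of the facets is the sum of the weights around the $(k-1)$-simplices that miss any one fixed color. So a balanced weighting puts weight $1$ around each face of $t$, and it is the same thing as a $k$-cycle of $B$ with coefficient $-1$ on $t$. Hence $R_p$ is balanced over $\F_p$ only. The pattern $\mathrm{IS}$ is balanced over every $\F$, by Example~\ref{ex:iis} and Lemma~\ref{lem:pattern}.

Thus $\{\mathrm{IS},R_p\}$ attains $\Theta_k^\F$ for every $\F\neq\F_p$, but it does not solve $k$-set agreement. For distinct primes $p$ and $q$, the model $\{\mathrm{IS},R_p,R_q\}$ does solve it. The case $p=2$ is close to the M\"obius task of~\cite{GRH}.
\end{example}

\begin{example}[Condition (M1) is needed]
Let $k=2$. In a fine chromatic triangulation of the sphere, remove three triangles $t_1,t_2,t_3$ that are far apart, where the colors orient $t_1$ and $t_2$ in the same way. Identify the boundaries of $t_1$ and $t_2$, respecting colors, into a cycle $t$. The vertices of $t$ hear only themselves, and the others hear everyone. In this pattern $R$, the balance equations force weight $0$ next to $t_3$, and then everywhere. So one round attains $\Theta_2^\F$ for all $\F$.

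A labeling of $R$ by $[2]$ in which no triangle has three labels is a map to the circle $\partial\Delta^2$. If $t$ had three labels, the boundary of $t_3$ would wind twice around this circle. That is impossible with three edges. Now a labeling of $R(X)$ induces a labeling of $X$, through the views that hear only themselves. If the first has no triangle with three labels, neither has the second. By induction, a solution of $2$-set agreement would give such a labeling of the input complex. But an agent that never hears anyone else must decide its own input. So the iterated model of $\{R\}$ does not solve $2$-set agreement.
\end{example}

\section{Axiomatization}\label{sec:axioms}

We consider the language
\[
\varphi::=q\mid\bot\mid\neg\varphi\mid\varphi\land\varphi\mid D_U\varphi\mid\CK\varphi\mid\CK^p(\varphi_0,\dots,\varphi_k),
\]
where $q$ is an atom, $k\ge1$, and $p$ is a prime written in unary. The set $A$ is fixed.

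\subsection{Axioms and rules}

We first express condition 4 of Lemma~\ref{lem:dual} by a formula. The cochain $\beta$ is encoded by propositions that are local to groups, in the spirit of~\cite{EMM}. Fix $p$ and $\vec\varphi=(\varphi_0,\dots,\varphi_k)$. Let $\vec\theta$ consist of formulas $\theta_{V,j}$, for groups $V$ of size $k$ and $1\le j<p$. At a given world, let $l_a$ be the least $i$ such that $K_a\varphi_i$ holds. Let $b_V$ be the number of $j$ such that $D_V\theta_{V,j}$ holds. The formula $\Wit(\vec\varphi,\vec\theta)$ states the following about the agents that are alive:
\begin{itemize}
\item[(W1)] $l_a$ exists for each $a$;
\item[(W2)] for each $V$ of size $k$, $b_V=0$ unless $\bigwedge_iD_V\varphi_i$ holds;
\item[(W3)] for each $U=\{a_0<\dots<a_k\}$,
\[
\textstyle\sum_j(-1)^jb_{U\setminus\{a_j\}}\equiv\sgn(l_{a_0},\dots,l_{a_k})\pmod p .
\]
\end{itemize}
It is a Boolean combination of the formulas $K_a\bot$, $K_a\varphi_i$, $D_V\varphi_i$ and $D_V\theta_{V,j}$. As $A$ is fixed, it can be written with polynomially many additional subformulas.

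The logic $\mathbf{HC}_n$ makes each $D_U$ a normal modality. It includes the following axioms of~\cite{GKLR}, where $\mathsf{alive}(U)$ is $\neg D_U\bot$:
\begin{itemize}
\item $D_U\varphi\Rightarrow D_UD_U\varphi$ \ and \ $\varphi\Rightarrow D_U\neg D_U\neg\varphi$;
\item $D_V\varphi\Rightarrow D_U\varphi$, for $V\subseteq U$;
\item $\mathsf{alive}(U)\land\mathsf{alive}(V)\Rightarrow\mathsf{alive}(U\cup V)$ \ and \ $\bigvee_a\mathsf{alive}(a)$.
\end{itemize}
We add the usual axiom and rule for $\CK$, and one axiom and one rule for $\CK^p$:
\begin{itemize}
\item (\textbf{Fix}) $\CK\varphi\Rightarrow\varphi\land\bigwedge_aK_a\CK\varphi$;
\item (\textbf{Ind}) from $\psi\Rightarrow\varphi\land\bigwedge_aK_a\psi$, infer $\psi\Rightarrow\CK\varphi$;
\item (\textbf{Agr}) $\CK\,\Wit(\vec\varphi,\vec\theta)\Rightarrow\CK^p(\vec\varphi)$;
\item (\textbf{Wit}) from $\CK\bigl(\CK^p(\vec\varphi)\Rightarrow\CK\,\Wit(\vec\varphi,\vec q)\bigr)\Rightarrow\chi$, infer $\chi$, where $\vec q$ consists of distinct atoms absent from $\vec\varphi$ and $\chi$.
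\end{itemize}

\begin{lemma}\label{lem:sound}
The logic $\mathbf{HC}_n$ is sound.
\end{lemma}

\begin{IEEEproof}
Only \textbf{Agr} and \textbf{Wit} are new. The number $l_a$ depends only on $w_a$, and $b_V$ depends only on $w_V$. If $\Wit$ holds throughout a component, these numbers define a selection and a cochain that satisfy condition 4 of Lemma~\ref{lem:dual}. This proves \textbf{Agr}.

For \textbf{Wit}, take any model. On each component where $\CK^p(\vec\varphi)$ holds, choose $\beta$ as in condition 4, for the selection of least indices, with values in $\{0,\dots,p-1\}$. On that component, make $q_{V,j}$ true at $w$ exactly when $V\subseteq\live(w)$ and $\beta(w_V)\ge j$. The antecedent of the premise now holds everywhere, and the truth of $\chi$ has not changed.
\end{IEEEproof}

\subsection{Completeness and decidability}

Fix a formula $\chi$. For each subformula $\gamma=\CK^p(\vec\varphi)$, choose fresh atoms $\vec q_\gamma$ and put $\Wit_\gamma=\Wit(\vec\varphi,\vec q_\gamma)$. Let $\eta=\bigwedge_\gamma\CK(\gamma\Rightarrow\CK\,\Wit_\gamma)$. Let $\Sigma$ consist of the subformulas of $\chi\land\eta$, the formulas $\bot$ and $K_a\bot$, and the formulas $K_a\CK\psi$ for each subformula $\CK\psi$. Its cardinality is polynomial in the length of $\chi$.

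A \emph{type} is a set $t\subseteq\Sigma$ that respects the Boolean connectives and satisfies these conditions:
\begin{itemize}
\item $\live(t)=\{a\mid K_a\bot\notin t\}$ is nonempty;
\item if $D_U\psi\in t$ and $U\subseteq\live(t)$, then $\psi\in t$;
\item if $\CK\psi\in t$, then $\psi$ and all $K_a\CK\psi$ are in $t$;
\item if $\gamma=\CK^p(\vec\varphi)$ is in $t$, then $\CK\,\Wit_\gamma\in t$.
\end{itemize}
Let $t\sim_Ut'$ when $U\subseteq\live(t)\cap\live(t')$, and $t$ and $t'$ contain the same formulas $D_V\psi$ with $V\subseteq U$. Every set $\mathcal T$ of types is then a model, in which an atom holds at the types that contain it. This model is usually not standard, so we need the generality of semi-simplicial sets here.

A type $t\in\mathcal T$ is \emph{defective} in any of the following cases.
\begin{itemize}
\item[(D1)] $D_U\psi\in\Sigma\setminus t$, but $\psi\in t'$ for all $t'\sim_Ut$ in $\mathcal T$.
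\item[(D2)] $\CK\psi\in\Sigma\setminus t$, but $\psi\in t'$ for all $t'$ in the component of $t$.
\item[(D3)] $\CK^p(\vec\varphi)\in\Sigma\setminus t$, but some $\F_p$-cochain $\beta$ satisfies (W1)--(W3) at every $t'$ in the component of $t$. Here $b_V=\beta(t'_V)$, and $K_a\varphi_i$ and $D_V\varphi_i$ are evaluated by membership in $t'$.
\end{itemize}

\begin{lemma}[Truth Lemma]\label{lem:truth}
If no type of $\mathcal T$ is defective, then a formula of $\Sigma$ holds at $t\in\mathcal T$ if and only if it belongs to $t$.
\end{lemma}

\begin{IEEEproof}
We use induction on the nesting depth of the modalities $\CK^p$, and then on length. The Boolean cases are immediate. If $D_U\psi\in t\sim_Ut'$, then $D_U\psi\in t'$, so $\psi\in t'$. If $\CK\psi\in t\sim_at'$, then $K_a\CK\psi\in t'$, so $\CK\psi\in t'$. Thus $\psi$ belongs to all types of the component. The converses hold because (D1) and (D2) fail.

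If $\gamma=\CK^p(\vec\varphi)$ is in $t$, then so is $\CK\,\Wit_\gamma$, which has smaller depth. It is therefore true at $t$, and so is $\gamma$, by the soundness of \textbf{Agr}. If $\gamma$ is true at $t$, then Lemma~\ref{lem:dual} and the induction hypothesis give a cochain as in (D3). Hence $\gamma\in t$.
\end{IEEEproof}

To return to simplicial complexes, we cannot use the unraveling of~\cite{GKLR}, since bisimulations do not preserve $\CK^p$. We use instead a finite covering whose degree is invertible modulo $p$. It is built by additive secret sharing, and is a variant of the copying constructions for modal logics with intersection.

\begin{lemma}\label{lem:standard}
If $\chi$ is satisfiable in a finite model, then it is satisfiable in a finite standard model.
\end{lemma}

\begin{IEEEproof}
Let $M$ be the model. Take $m>|M|$ coprime to the primes in $\chi$, and a function $c$ from simplices to $\Z/m$ that is injective on the $U$-simplices for each $U$. A \emph{share} of agent $a$ is a vector $x_a=(x_{a,V})_{V\ni a}$ over $\Z/m$. A \emph{lift} of a $U$-simplex $s$ is $s$ together with shares $(x_a)_{a\in U}$ such that
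\[
\textstyle\sum_{a\in V}x_{a,V}=c(s_V)\quad\text{for all groups }V\subseteq U .
\]
No unknown occurs in two equations. So lifts exist, and every lift of a face of $s$ extends to a lift of $s$.

The worlds of $N$ are the pairs $(w,x)$, where $x$ lifts $w_{\live(w)}$, with the atoms of $w$. Let $(w,x)\sim_U(w',x')$ when $w\sim_Uw'$ and $x_a=x'_a$ for all $a\in U$. The shares of $U$ determine $c(w_U)$, so $N$ is standard. By the extension property, the simplices of $N$ are the lifts, and the projection $N\to M$ is a bisimulation.

Let $G$ be the group of families $(y_{a,V})$ with $\sum_{a\in V}y_{a,V}=0$ for all $V$. Its order is a power of $m$. It acts on $N$ by adding to the shares, and it is transitive on the lifts of each simplex. For $p$ occurring in $\chi$, put $\mathrm{tr}(s)=|G|^{-1}\sum_{y\in G}y\cdot\tilde s$. This does not depend on the lift $\tilde s$, so $\mathrm{tr}$ is a chain map over $\F_p$.

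We show by induction that a subformula of $\chi$ holds at $(w,x)$ exactly when it holds at $w$. Only $\CK^p$ needs an argument. By induction, a simplex and its lifts have the same support. So an agreement on the component $B$ of $w$ pulls back to $N$. Conversely, each component of $N$ above $B$ projects onto $B$, so $G$ permutes these components transitively. An agreement on one of them thus yields an agreement on their union. Composing it with $\mathrm{tr}$ gives an agreement on $B$.
\end{IEEEproof}

\begin{theorem}\label{thm:complete}
The logic $\mathbf{HC}_n$ is sound and complete with respect to all models, and also with respect to finite standard models.
\end{theorem}

\begin{IEEEproof}
Let $\chi$ be consistent. By one use of \textbf{Wit} for each $\gamma$, so is $\chi\land\eta$. For maximal consistent sets, let $\Gamma\sim_U\Gamma'$ when $D_U\psi\in\Gamma$ implies $\psi\in\Gamma'$. The canonical model argument of~\cite{GKLR} uses only the axioms for $D_U$. It shows that these relations satisfy the conditions of a model, and that $D_U\psi\in\Gamma$ exactly when $\psi\in\Gamma'$ for all $\Gamma'\sim_U\Gamma$.

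Let $\mathcal T$ consist of the sets $\Gamma\cap\Sigma$ with $\eta\in\Gamma$. These are types, and one of them contains $\chi$. If $\eta\in\Gamma\sim_U\Gamma'$, then $\eta\in\Gamma'$ by \textbf{Fix}, and the two types are $\sim_U$-related. This excludes (D1).

Let $B$ be the component of a type $t\in\mathcal T$. Write $\hat u$ for the conjunction of the members of a type $u$ and the negations of the other members of $\Sigma$. Put $\nu=\eta\land\bigvee_{u\in B}\hat u$. The sets containing $\nu$ are closed under each $\sim_a$, so $\vdash\nu\Rightarrow K_a\nu$. If $\psi$ belongs to every type of $B$, then $\vdash\nu\Rightarrow\psi$, and \textbf{Ind} gives $\vdash\nu\Rightarrow\CK\psi$. This excludes (D2).

Suppose that $\beta$ is as in (D3), with values in $\{0,\dots,p-1\}$. Let $\theta_{V,j}$ be the disjunction of the $\hat u$ such that $u\in B$, $V\subseteq\live(u)$ and $\beta(u_V)\ge j$. Let $\Gamma\ni\nu$ have type $u$, and let $V\subseteq\live(u)$. We have $\Gamma\sim_V\Gamma$, and every $\Gamma'\sim_V\Gamma$ has its type in the class $u_V$. So $D_V\theta_{V,j}\in\Gamma$ exactly when $\beta(u_V)\ge j$. Hence $\Wit(\vec\varphi,\vec\theta)\in\Gamma$. This proves $\vdash\nu\Rightarrow\Wit(\vec\varphi,\vec\theta)$. By \textbf{Ind} and \textbf{Agr}, $\vdash\nu\Rightarrow\CK^p(\vec\varphi)$, which excludes (D3).

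By Lemma~\ref{lem:truth}, $\chi$ is satisfiable in the finite model $\mathcal T$. Lemmas~\ref{lem:standard} and~\ref{lem:sound} complete the proof.
\end{IEEEproof}

\begin{theorem}\label{thm:exptime}
For $n\ge2$, satisfiability is \textsc{ExpTime}-complete.
\end{theorem}

\begin{IEEEproof}
We use elimination of types, as for common knowledge~\cite{HM92}. Start with all types, and delete defective ones until none is left. Testing (D3) amounts to solving a linear system of exponential size, so the procedure takes exponential time. If a remaining type contains $\chi$, then $\chi$ is satisfiable, by Lemma~\ref{lem:truth}.

Conversely, take a model in which $\chi$ holds somewhere. Interpret the fresh atoms as in Lemma~\ref{lem:sound}, so that $\eta$ holds everywhere. The formulas of $\Sigma$ true at $w$ form a type $t(w)$, and $w\mapsto t(w)$ preserves each $\sim_U$. As long as all the types $t(w)$ are present, none of them is defective. For (D1) and (D2), the model provides the witnesses. For (D3), the cochain would pull back to the component of $w$ and make $\CK^p(\vec\varphi)$ true there. So these types are never deleted.

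Satisfiability for $\mathbf{S5}_n$ with common knowledge is \textsc{ExpTime}-hard for $n\ge2$~\cite{HM92}. It reduces to our problem by adding the conjunct $\CK\,\mathsf{alive}(A)$.
\end{IEEEproof}

\section{Conclusions and future work}

Higher common knowledge is to $k$-set agreement what common knowledge is to consensus. It is necessary in every protocol, and attaining it suffices in every model of computation in the sense of Definition~\ref{def:moc}. The main difference from consensus is the role of the characteristic. It is irrelevant for $k=1$, while for $k\ge2$ each prime gives a separate obstruction.

Several questions remain. Our proof uses the finiteness of protocol complexes, so it does not cover protocols that terminate without a bound. It also calls the given protocols many times, and we do not know how many calls are needed. Our counterexample without (M1) is a pattern that does not come from a set of graphs, so Theorem~\ref{thm:main} may still hold for all oblivious message adversaries. Finally, we leave open whether the logic stays decidable when $\CK^\Q$ is added.

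\begin{thebibliography}{99}
\bibitem{HM90} J.~Y. Halpern and Y.~Moses, ``Knowledge and common knowledge in a distributed environment,'' \emph{J. ACM}, vol.~37, 1990.
\bibitem{DM90} C.~Dwork and Y.~Moses, ``Knowledge and common knowledge in a Byzantine environment: crash failures,'' \emph{Inf. Comput.}, vol.~88, 1990.
\bibitem{GLR21} \'E.~Goubault, J.~Ledent, and S.~Rajsbaum, ``A simplicial complex model for dynamic epistemic logic to study distributed task computability,'' \emph{Inf. Comput.}, vol.~278, 104597, 2021.
\bibitem{Chaudhuri} S.~Chaudhuri, ``More choices allow more faults: set consensus problems in totally asynchronous systems,'' \emph{Inf. Comput.}, vol.~105, 1993.
\bibitem{BG} E.~Borowsky and E.~Gafni, ``Generalized FLP impossibility result for $t$-resilient asynchronous computations,'' in \emph{STOC}, 1993.
\bibitem{HS} M.~Herlihy and N.~Shavit, ``The topological structure of asynchronous computability,'' \emph{J. ACM}, vol.~46, 1999.
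\bibitem{SZ} M.~Saks and F.~Zaharoglou, ``Wait-free $k$-set agreement is impossible: the topology of public knowledge,'' \emph{SIAM J. Comput.}, vol.~29, 2000.
\bibitem{GR17} \'E.~Goubault and S.~Rajsbaum, ``A simplicial complex model of dynamic epistemic logic for fault-tolerant distributed computing,'' arXiv:1703.11005, 2017.
\bibitem{YN} K.~Yagi and S.~Nishimura, ``Logical obstruction to set agreement tasks for superset-closed adversaries,'' arXiv:2011.13630, 2020.
\bibitem{Hoshino} S.~Hoshino, ``Determining existence of logical obstructions to the distributed task solvability,'' arXiv:2203.05153, 2022.
\bibitem{Nishimura} S.~Nishimura, ``Proving unsolvability of set agreement task with epistemic $\mu$-calculus,'' arXiv:2205.06452, 2022.
\bibitem{GLR26} \'E.~Goubault, J.~Ledent, and S.~Rajsbaum, ``Distributed knowledge in simplicial models,'' arXiv:2602.06945, 2026.
\bibitem{GKLR} \'E.~Goubault, R.~Kniazev, J.~Ledent, and S.~Rajsbaum, ``Semi-simplicial set models for distributed knowledge,'' in \emph{LICS}, 2023. arXiv:2303.14976.
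\bibitem{CKMVW} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, and U.~Wagner, ``Extendability of continuous maps is undecidable,'' \emph{Discrete Comput. Geom.}, vol.~51, 2014.
\bibitem{spans} M.~Herlihy and S.~Rajsbaum, ``Algebraic spans,'' \emph{Math. Struct. Comput. Sci.}, vol.~10, 2000.
\bibitem{Havlicek} J.~Havlicek, ``Computable obstructions to wait-free computability,'' \emph{Distrib. Comput.}, vol.~13, 2000.
\bibitem{FHR} S.~Felber, B.~Hummes Flores, and H.~Rincon Galeana, ``A sheaf-theoretic characterization of tasks in distributed systems,'' arXiv:2503.02556, 2025.
\bibitem{ACN} H.~Attiya, A.~Casta\~neda, and T.~Nowak, ``Topological characterization of task solvability in general models of computation,'' arXiv:2301.13837, 2023.
\bibitem{loop} M.~Herlihy and S.~Rajsbaum, ``A classification of wait-free loop agreement tasks,'' \emph{Theor. Comput. Sci.}, vol.~291, 2003.
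\bibitem{LXP} X.~Liu, Z.~Xu, and J.~Pan, ``Classifying rendezvous tasks of arbitrary dimension,'' \emph{Theor. Comput. Sci.}, vol.~410, 2009.
\bibitem{GRH} E.~Gafni, S.~Rajsbaum, and M.~Herlihy, ``Subconsensus tasks: renaming is weaker than set agreement,'' in \emph{DISC}, 2006.
\bibitem{CGP} \'E.~Coulouma, E.~Godard, and J.~Peters, ``A characterization of oblivious message adversaries for which consensus is solvable,'' \emph{Theor. Comput. Sci.}, vol.~584, 2015.
\bibitem{Spanier} E.~H. Spanier, \emph{Algebraic Topology}. McGraw-Hill, 1966.
\bibitem{HKR} M.~Herlihy, D.~Kozlov, and S.~Rajsbaum, \emph{Distributed Computing Through Combinatorial Topology}. Morgan Kaufmann, 2013.
\bibitem{CFN} B.~Charron-Bost, M.~F\"ugger, and T.~Nowak, ``Approximate consensus in highly dynamic networks: the role of averaging algorithms,'' in \emph{ICALP}, 2015.
\bibitem{KB} R.~Kannan and A.~Bachem, ``Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix,'' \emph{SIAM J. Comput.}, vol.~8, 1979.
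\bibitem{EMM} K.~Engelhardt, R.~van der Meyden, and Y.~Moses, ``Knowledge and the logic of local propositions,'' in \emph{TARK}, 1998.
\bibitem{HM92} J.~Y. Halpern and Y.~Moses, ``A guide to completeness and complexity for modal logics of knowledge and belief,'' \emph{Artif. Intell.}, vol.~54, 1992.
\end{thebibliography}

\end{document}
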